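# Simple perfect squarings of rational rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every rectangle with commensurable sides can be dissected into pairwise unequal squares in such a way that no smaller rectangle is formed by two or more of them. There are infinitely many such dissections, no two of which use a square of the same size. The construction rests on three-terminal planar networks. Pairs of mutually dual networks give every rational aspect ratio exactly, and two self-dual families remove all coincidences between the squares.

## 1 Introduction

A *squaring* of a rectangle is a dissection into finitely many squares, at least two. It is *perfect* if the squares are pairwise unequal, and *simple* if no smaller rectangle is a union of two or more of them. Dehn [5] showed that a rectangle has a squaring if and only if its sides are commensurable. Sprague [11] and Brooks, Smith, Stone and Tutte [3] showed that it then has a perfect squaring. Their constructions assemble smaller squared rectangles, so the squarings obtained are not simple.

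Simple perfect squarings come from 3-connected planar networks [3]. They have been catalogued extensively [1, 7], and Nie [9] recently disproved Tutte's conjecture on their asymptotic number. It is harder to prescribe their shape, which is the effective conductance of the network. The square has a simple perfect squaring, of least order 21 [6]. Brooks [2] described a procedure for a prescribed shape and carried it out for the ratio 2 : 1. Further individual ratios have been found by search [1]. As far as we know, it has remained open whether every rational ratio occurs. Chan, Kontorovich and Pak [4] study how to realize a given effective resistance by a small planar graph, but they require neither 3-connectivity nor distinct currents.

We show here that every rational ratio occurs (Theorem 6.2). Moreover, the squares can avoid any finite set of sizes, and no four of them need meet at a point. We obtain no bound on their number. The idea of exchanging equivalent three-terminal networks, or rotors, is due to Brooks, Smith, Stone and Tutte [3]. The use of Tutte's embedding theorem to exclude points where four squares meet also appears in [9].

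Section 2 collects the facts on networks that we need. In Section 3, we pair rotors with their duals and deduce that a triangle of any rational conductance is equivalent to a 3-connected network of unit edges. Section 4 constructs rotors that bring the potentials into general position without changing the conductance. Section 5 constructs rotors whose currents are pairwise distinct. These constructions are combined in Section 6.

## 2 Preliminaries

### 2.1 Circuits and squarings

Graphs are finite, plane and loopless, and may have parallel edges. Each edge $e$ has a positive conductance $c(e)$. A graph is *3-connected* if it has at least three vertices and cannot be disconnected by deleting at most two of them.

A *circuit* is a 3-connected graph with a root edge whose ends, the *poles*, are joined by no other edge. Its *potential* $y$ equals $0$ and $1$ at the poles and is harmonic at the other vertices. A non-root edge $e=vw$ carries the current $c(e)(y(w)-y(v))$. There is a function $x$ on the faces whose increment across each non-root edge is the current of that edge. The *width* of the circuit is the total current between the poles.

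A circuit is *generic* if distinct vertices of a face have distinct values of $y$, and distinct faces around a vertex have distinct values of $x$.

Suppose that all conductances are $1$ and that the width is $r$. Then the non-root edges give squares, with sides the absolute values of the currents, which tile an $r\times1$ rectangle [3]. If the circuit is generic, this tiling has no *cross*, that is, no point where four squares meet, and its maximal horizontal segments correspond to the vertices [9, Theorem 3.4 and Proposition 3.5].

**Lemma 2.1.** *A generic circuit with unit conductances and pairwise distinct absolute currents gives a simple perfect squaring without crosses.*

*Proof.* Let a rectangle $\rho$ be a union of at least two squares. Let $v,v'$ be the segments containing its top and bottom. The squares are unequal, so some horizontal segment meets the interior of $\rho$. Since there is no cross, no such segment passes through a vertical side of $\rho$. Hence $\{v,v'\}$ separates these segments from all the others. By 3-connectivity there are no others. Thus $v,v'$ are the poles, and a square outside $\rho$ would be an edge joining them. So $\rho$ is the whole rectangle. ∎

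### 2.2 Tripods and substitution

A *tripod* is a graph $H$ with three *terminals* $a_0,a_1,a_2$ in counterclockwise order on its outer face, subject to two conditions. Each terminal has at least two neighbours, and the graph $H^+$ obtained by adding a surrounding triangle on the terminals is 3-connected. The faces of $H$ are the bounded faces of $H^+$. The three along the added edges are its *border faces*. The other faces, and the non-terminal vertices, are *inner*.

A *tile* is a triangular face whose three edges have the same conductance. Its vertices are labelled counterclockwise, so it is itself a tripod. A tripod or circuit is *tiled* if tiles are specified so that each non-root edge lies on exactly one of them. To *substitute* $H$ for a tile, delete the edges of the tile and glue $H$ in their place.

**Lemma 2.2.** *Substitution preserves 3-connectivity.*

*Proof.* Substitute $H$ in a 3-connected graph $\Gamma$, which we may assume has at least four vertices. Delete two vertices from the result. By 3-connectivity of $\Gamma$ and $H^+$, every remaining vertex is joined to a remaining terminal. It suffices to join two remaining terminals $a,b$.

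If both deleted vertices lie in $H$, use the fact that $\Gamma$ minus the third terminal is 2-connected. It contains an $a$–$b$ path avoiding the side $ab$ of the tile.

Otherwise at most one vertex $w$ of $H$ is deleted. A remaining terminal $a$ has a neighbour in $H-w$, and this neighbour is joined to another terminal in $H^+-\{a,w\}$. So each remaining terminal is joined to another one within $H-w$. As there are at most three, they are all joined. ∎

### 2.3 Rotors and fields

Identify the plane with $\mathbb C$, and put $\omega=e^{2\pi i/3}$ and $\langle v,z\rangle=\operatorname{Re}(v\bar z)$. The *drawing* of a tripod is the harmonic extension of $a_k\mapsto\omega^k$. We identify vertices with their positions. By Tutte's theorem ([12]; see [10, §12.2] for weights), the drawing of $H^+$ is an embedding with strictly convex faces once parallel edges are merged.

A tripod is a *rotor of value* $g$ if
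$$\sum_{e=a_kw}c(e)(a_k-w)=3g\,\omega^k\qquad(k=0,1,2).$$
It is then electrically equivalent to a tile of conductance $g$, so substituting it for such a tile changes nothing outside the tile.

Any potentials on the terminals can be written as $y_0+\langle\omega^k,z\rangle$ for a unique $z$, called the *field*. The potential at a vertex $v$ is then $y_0+\langle v,z\rangle$. Rational potentials give $z\in\mathbb Q(\omega)$. The *direction* of $z\neq0$ is the line $\mathbb Rz$. A direction is *algebraic* if it contains a nonzero algebraic number. The direction of a tile is that of its field.

The *test vectors* of a tripod are:

- the differences of two distinct vertices of a face;
- the sums $\sum c(e)(w-v)$ over a run of consecutive edges $e=vw$ lying between two distinct faces around a vertex $v$.

Its *border vectors* are the following test vectors:

- the differences between an inner vertex and a terminal of a border face;
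- the sums at a terminal between a border face and an inner face.

**Lemma 2.3.** *Test vectors are nonzero.*

*Proof.* For differences, this is Tutte's theorem. The edges at a terminal lie in a cone of angle $\pi/3$. At an inner vertex, the sums over two complementary runs are opposite, and one of these runs lies in a closed half-plane. If it spans an angle less than $\pi$, its sum is nonzero. If it spans exactly $\pi$, strict convexity gives an edge in the open half-plane, with the same conclusion. ∎

Let $F\subset\mathbb Q$ be finite. A rotor is *$(z,F)$-admissible* if $\langle v,z\rangle\ne0$ for every test vector $v$, and $|\langle v,z\rangle|\notin F$ for every border vector $v$.

**Lemma 2.4.** *Let $\Gamma$ be a generic circuit with rational conductances. Let $F$ contain the absolute differences of any two values of $x$, and of any two values of $y$. If a tile of conductance $g$ and field $z$ is replaced by a $(z,F)$-admissible rotor of value $g$, the result is a generic circuit of the same width.*

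*Proof.* The old values of $x$ and $y$ are unchanged. The border faces merge with the three faces adjacent to the tile, which are distinct by 3-connectivity. The test vectors control all pairs of vertices, or of faces, within the rotor. The border vectors control the pairs made of one new and one old vertex or face. No tile contains both poles, so no edge parallel to the root is created. ∎

## 3 Rotors of rational value

### 3.1 Two twin layers

The *layers* $S$ and $S^*$ have inner vertices $b_0,b_1,b_2$, which form a central tile of conductance $c$. They also have three tiles of conductance $1$, with indices taken modulo $3$:

- in $S$, the tiles $(a_k,b_{k+1},b_{k+2})$;
- in $S^*$, the tiles $(a_{k+1},a_{k+2},b_k)$.

Both become an octahedron, with some edges doubled, when the outer triangle is added.

Scale the drawing so that $a_k=X\omega^k$ and $b_k=-X'\omega^k$, and put $Y'=cX'$. The harmonic equations show that the layer is a rotor of value $Y/X$, where
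$$\binom XY=\begin{pmatrix}5&3\\3&2\end{pmatrix}\binom{X'}{Y'}\ \text{ for }S,\qquad \binom XY=\begin{pmatrix}2&3\\3&5\end{pmatrix}\binom{X'}{Y'}\ \text{ for }S^*.\tag{1}$$
The two values are
$$f(c)=\frac{3+2c}{5+3c},\qquad f^*(c)=\frac{3+5c}{2+3c}=\frac1{f(1/c)}.$$

A *tube* is a sequence of layers, each substituted for the central tile of the preceding one, ending in a rotor called the *core*. The matrices in (1) are invertible, which gives the following property.

**(A)** *In a tube of value $u$, the positions of the vertices of the first $j$ layers are affine functions of $u$. These functions depend only on the types of those layers.*

### 3.2 Two rings

A *ring* has a parameter $t>0$, inner vertices $p_k,q_k$, and a central tile $(p_0,p_1,p_2)$ of conductance $1$. It has six *sectors*: the triples $(a_k,p_k,q_k)$ with parameter $u=t$, and the triples $(a_{k+1},p_{k+1},q_k)$ with parameter $u=1/t$. For a sector $(a,p,q)$, put $d=a-a'$, where $a'$ is the terminal of the other sector containing $q$.

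In the *plain ring*, each sector is a tile of conductance $u$.

In the *twisted ring*, each sector has an extra vertex $w$ and two tiles of conductance $u$. These are $(a,p,w)$ and $(a,q,w)$ when $u=t$, and $(p,a,w)$ and $(p,q,w)$ when $u=1/t$.

The plain ring is a tripod by inspection, and the twisted ring is one by Lemma 2.2.

**Proposition 3.1.** *Both rings are rotors of value $1$ for every $t>0$. In each sector,*
$$p=a-\frac{h\,ua}{D(u)},\qquad q=a-\frac{\mu\,ua+d}{D(u)},\qquad D(u)=u^2+\kappa u+1.\tag{2}$$
*For the plain ring, $h=2$ and $\mu=\kappa=1$. For the twisted ring, $h=7/4$ and $\kappa=(8-5\omega)/12$, with $\mu=1/4$ when $u=t$ and $\mu=3/2$ when $u=1/t$.*

*Proof.* In a twisted sector, eliminating $w$ leaves a triangle. The two sides at the other vertex common to both tiles have conductance $3u/2$, and the third side has conductance $u/4$.

Write $s=1/t$, $p_k=\xi\omega^k$ and $q_k=\eta\omega^k$. Harmonicity at $q_0$, harmonicity at $p_0$, and the condition that the value be $1$ read
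$$\begin{aligned}
6t(1-\eta)+t(\xi-\eta)+s(\omega-\eta)+6s(\omega\xi-\eta)&=0,\\
6(t+s)(1-\xi)+t(\eta-\xi)+6s(\omega^2\eta-\xi)&=12\xi,\\
6(t+s)(1-\xi)+6t(1-\eta)+s(1-\omega^2\eta)&=12.
\end{aligned}$$
For the plain ring, replace each $6$ by $1$ and each $12$ by $3$. Put $\delta=1-\omega$. In both cases the equations are satisfied by
$$1-\xi=\frac{ht}{D(t)},\qquad 1-\eta=\frac{\mu_1t+\delta}{D(t)},\qquad \omega-\eta=\frac{\mu_2\omega t-\delta t^2}{D(t)},$$
where $\mu_1,\mu_2$ are the values of $\mu$ for $u=t$ and $u=1/t$. The last two formulas agree because $\delta\kappa=\mu_1-\mu_2\omega$. Since $D(1/t)=D(t)/t^2$, this is (2). ∎

A rotor substituted for a tile of a sector is drawn as an affine image of its own drawing. By (2), the linear part of this map is
$$L(u)\chi=\frac{\alpha(\chi)\,ua+\beta(\chi)\,d}{D(u)},$$
where $\alpha,\beta$ are independent real linear forms that do not depend on $u$.

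A *sector vector* is a function $(\alpha(u)\,ua+\beta(u)\,d)/D(u)$, where $\alpha,\beta$ are real polynomials of degree at most $1$. Thus $L(u)\chi(u)$ is a sector vector whenever $\chi$ is affine in $u$.

**Lemma 3.2.**

1. *A nonzero sector vector is not constant.*
2. *Fill the tiles of the sectors with rotors whose parts along the border faces and around the terminals are fixed graphs, with positions affine in $u$. Then every border vector of the resulting rotor is a non-constant function of $t$.*
3. *For the twisted ring, let $v(t)=P(t)/D(t)$ be non-constant, where $P$ is a complex polynomial of degree at most $2$. Then $\langle v(t),z\rangle$ is non-constant for every $z\ne0$.*

*Proof.* (1) Suppose that $\alpha(u)ua+\beta(u)d=vD(u)$. The constant terms give $v\in\mathbb Rd$, and the terms in $u^2$ give $v\in\mathbb Ra$. So $v=0$.

(2) An inner vertex of a border face differs from the terminal of its sector by a nonzero sector vector. An inner face at a terminal splits the edges there into two runs whose sums have a constant total. One run lies in a single sector, so its sum is a nonzero sector vector. Now apply (1).

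(3) The function $v$ has a pole at a root of $D$. Since $\kappa$ is not real, $D$ is coprime to its complex conjugate $\bar D$. So $2\langle v,z\rangle=\bar zP/D+z\bar P/\bar D$ has the same pole. ∎

Part (3) applies to all nonzero sector vectors of the twisted ring, and to $\xi(t)\chi$ for every constant $\chi\ne0$. It fails for the plain ring, where $\xi$ is real and the direction of the central tile never changes.

### 3.3 The group of values

A rotor is *uniform* if it is tiled and all its conductances are $1$.

**Theorem 3.3.** *Every positive rational number is the value of a uniform rotor.*

*Proof.* Let $\mathcal H$ be the set of numbers $g$ such that both $g$ and $1/g$ are values of uniform rotors.

Take uniform rotors of values $g$ and $g'$. Multiply the conductances of the first by $g'$, and substitute the second for each of its tiles. This gives a uniform rotor of value $gg'$. So $\mathcal H$ is a multiplicative group. Substitution in the centres of $S$ and $S^*$ shows that $f(\mathcal H)\subset\mathcal H$. In particular, $f(1)=5/8\in\mathcal H$.

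Deleting the central tile of $S$ gives the value $3/5$, and contracting that of $S^*$ gives $5/3$.

Next take the plain ring with $t=1$. Deleting its central tile gives a rotor with $p_k=\frac35\omega^k$ and $q_k=-\frac25\omega^{k+2}$, of value $4/5$. Contracting that tile gives a rotor with $p_k=0$ and $q_k=-\frac14\omega^{k+2}$, of value $5/4$.

So $\mathcal H$ contains $5/8$, $3/5$ and $4/5$, and therefore $2$, $3$ and $5$. It contains $7$ because $f(3)=9/14$. Every prime $\ell\ge11$ can be written as $5m+3n$ with $m,n\geq1$, and then
$$f(n/m)=\frac{3m+2n}{\ell}.$$
The integers $m$, $n$ and $3m+2n$ are less than $\ell$. Hence $\ell\in\mathcal H$ by induction. ∎

## 4 Moving the fields

### 4.1 A tube with transcendental limit

A finite word on $\{S,S^*\}$ defines a tube whose core is a tile of conductance $1$. Exchanging the two letters gives the *twin* tube, whose value is the reciprocal.

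The maps $f$ and $f^*$ are contractions of $[0,\infty)$ with images in the disjoint intervals $[3/5,2/3]$ and $[3/2,5/3]$. So the values of the prefixes of an infinite word converge, and different words have different limits. There are uncountably many words
$$\sigma=S^{n_1}S^*S^{n_2}S^*\cdots,\qquad n_1<n_2<\cdots.$$
Fix one whose limit $\tau$ is transcendental, and let $t_m$ be the value of $\sigma_1\cdots\sigma_m$.

**(B)** *If $j\to\infty$ and $m\geq j$, every limit point of the values of $\sigma_{j+1}\cdots\sigma_m$, or of their twins, is positive and algebraic.*

Indeed, along a subsequence these words are constant, or converge to an infinite word containing $S^*$ at most once. The limit value of such an infinite word lies in $\mathbb Q(\sqrt5)$.

### 4.2 Avoiding algebraic directions

**Proposition 4.1.** *Let $G$ be a tiled rotor of value $g$ whose edges all have the same rational conductance $\gamma$. There is a finite set $E(G)$ of algebraic directions, unchanged by scaling the conductances, with the following property.*

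*Let $z\in\mathbb Q(\omega)\setminus\{0\}$ have its direction outside $E(G)$. Let $F\subset\mathbb Q$ be finite, and let $\Theta$ be a closed set consisting of algebraic directions. Then there is a $(z,F)$-admissible tiled rotor of value $g$, with all conductances equal to $\gamma$, in which no tile has its direction in $\Theta$ under the field $z$.*

*Proof.* Take the twisted ring with parameter $t_m$. Fill the tiles of the sectors of parameter $t_m$ with the tube $\sigma_1\cdots\sigma_m$, and those of the other sectors with its twin. Multiply all conductances by $g$, and substitute $G$ for every tile. This gives a tiled rotor $V_m$ of value $g$ with conductances $\gamma$. We show that $V_m$ is suitable for all large $m$.

*Outer test vectors.* Call a test vector *outer* if it belongs to a vertex or face of the ring itself, or to the central copy of $G$. Such a vector involves only the ring, that copy, and the first layers of the tubes. By (A) and (2), the outer vectors are the values at $t_m$ of finitely many nonzero functions $v(t)=P(t)/D(t)$ with $\deg P\le2$ and algebraic coefficients.

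Let $E(G)$ consist of the directions orthogonal to those functions $v$ that are constant. For the constant ones, $\langle v,z\rangle\neq0$ by the choice of $z$. For the others, $\langle v(\tau),z\rangle$ is transcendental by Lemma 3.2(3). So for large $m$ the number $|\langle v(t_m),z\rangle|$ is nonzero and outside $F$. By Lemma 3.2(2), this second case includes all border vectors.

*Vectors inside the tubes.* Consider a tube of value $u_m=t_m^{\pm1}$, and put $u=\lim u_m$. Let $T_j$ be its part after the first $j$ layers, with $G$ substituted. Every remaining test vector belongs to a vertex or face that is inner to some $T_j$. Take $j$ maximal. The vector then involves only the next two layers, so it is a nonzero real multiple of
$$L(u_m)\chi(c_m).$$
Here $gc_m$ is the value of $T_{j+2}$, and $\chi$ comes from a finite list of rational functions with algebraic coefficients. Each $\chi(c)$ is a test vector of a rotor made of two layers around a tile of conductance $gc$. So it is finite and nonzero for every $c>0$, by Lemma 2.3. If at most two layers remain, $\chi$ is instead one of finitely many nonzero constants.

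Similarly, the linear map that draws a tile of the tube is a real multiple of $L(u_m)C(c_m)$. Here $C$ comes from a finite list of matrix functions, invertible for every $c>0$ by Tutte's theorem.

Consider an infinite sequence of indices $m$, with one such vector or tile for each. After passing to a subsequence, we may assume that the position in the ring and the function $\chi$ or $C$ are fixed, that $c_m\to c>0$, and that $j$ is constant or tends to infinity. We claim that
$$\langle L(u)\chi(c),z\rangle\ne0.\tag{3}$$
We also claim (3) for $\chi=C\chi_0$, where $\chi_0$ is any nonzero algebraic number.

If $j$ is constant, (A) shows that $\chi(c)$ is a nonzero real multiple of the value at $u$ of a nonzero affine function with algebraic coefficients. If $j\to\infty$, then $\chi(c)$ is itself a nonzero algebraic number, by (B). In both cases, $L(u)\chi(c)$ is a nonzero real multiple of the value at the transcendental number $u$ of a nonzero sector vector with algebraic coefficients. Lemma 3.2(3) gives (3).

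It follows from (3) that for large $m$ no test vector is orthogonal to $z$. So $V_m$ is admissible.

*Directions of the tiles.* Suppose that, for infinitely many $m$, some tile in a tube has its direction in $\Theta$. Its field is proportional to $(L(u_m)C(c_m))^{\mathsf T}z$. Along a subsequence this tends to the nonzero vector $(L(u)C(c))^{\mathsf T}z$, whose direction lies in $\Theta$ because $\Theta$ is closed. That vector is therefore orthogonal to a nonzero algebraic $\chi_0$, contrary to (3).

For a tile in the central copy of $G$, the linear map is $\xi(t_m)C$ with $C$ constant. The same argument applies, since $\langle\xi(\tau)C\chi_0,z\rangle\ne0$ by Lemma 3.2(3). ∎

## 5 Rotors with distinct currents

All conductances in this section are $1$, but the rotors need not be tiled.

### 5.1 Definition and first properties

We define two cores through scaled drawings. In both definitions, $k\ne l$.

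- The core $P_0$ has terminals $19\omega^k$ and inner vertices $-5\omega^k$ and $\omega^k$. The vertex $-5\omega^k$ is joined to $19\omega^l$ and to $\omega^l$. The vertices $\omega^k$ form a triangle.
- The core $Q_0$ has terminals $11\omega^k$, which form a triangle, and inner vertices $5\omega^k$ and $-4\omega^k$. The vertex $5\omega^k$ is joined to $11\omega^k$. The vertex $-4\omega^k$ is joined to $11\omega^l$ and to $5\omega^l$.

Both are tripods. The drawings are harmonic, because
$$4\cdot5=19+1,\qquad 4\cdot1=5-1,\qquad 3\cdot5=11+4,\qquad 4\cdot4=11+5.$$
The sums at the terminals are $33\omega^k$ and $57\omega^k$. So the values are the reciprocal numbers $11/19$ and $19/11$.

Obtain $P_{i+1}$ by substituting $P_i$ in the centre of $S$, and $Q_{i+1}$ by substituting $Q_i$ in the centre of $S^*$. Put
$$s_i=\binom{X_i}{Y_i}=\begin{pmatrix}5&3\\3&2\end{pmatrix}^i\binom{19}{11}=\lambda^is^++\lambda^{-i}s^-,\qquad\lambda=\frac{7+3\sqrt5}2,$$
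where $s^+$ and $s^-$ are Galois conjugate over $\mathbb Q$. By (1), $P_i$ has value $Y_i/X_i$ and $Q_i$ has value $X_i/Y_i$. In the scaled drawings, the successive triples of terminals have radii $X_i$ and $Y_i$ respectively.

**Lemma 5.1.** *In each of $P_m$ and $Q_m$, the edge vectors are pairwise distinct up to sign.*

*Proof.* Up to sign, the edges come in triples $\rho(\omega^k-\omega^l)$, in sextuples $\rho\omega^k+\rho'\omega^l$, and in the single triple $6\omega^k$ of $Q_0$. The vectors of a sextuple are distinct up to sign unless $\rho/\rho'\in\{1,2,1/2\}$, which does not occur.

Different groups have different lengths. The squared lengths are $3,21,291$ in $P_0$ and $21,36,93,363$ in $Q_0$. After that they increase strictly, alternating between $3\rho^2$ and $\rho^2-\rho\rho'+\rho'^2$, because each radius is more than six times the preceding one. ∎

From now on put $t_m=Y_m/X_m$. These numbers are pairwise distinct, since $f$ is increasing and $t_1\neq t_0$. Let $N_m$ be the plain ring with parameter $t_m$, with $P_m$ in the sectors of parameter $t_m$ and $Q_m$ in the others. It is a rotor of value $1$ with unit conductances.

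An edge has *level* $i$ if it first appears in $P_i$ or $Q_i$, and its *depth* is then $m-i$. The central edges are given level $m$.

In a sector, let $e_a,e_p,e_q$ be the cube roots of unity assigned to $a,p,q$. For $\chi=\nu_ae_a+\nu_pe_p+\nu_qe_q$, formula (2) gives
$$\alpha(\chi)=\nu_a-\nu_p,\qquad\beta(\chi)=\tfrac13(\nu_a+\nu_p-2\nu_q).\tag{4}$$
Put $\Delta_m=X_m^2+X_mY_m+Y_m^2$. A vector $\chi$ of the scaled drawing of $P_m$, or of $Q_m$, is drawn in $N_m$ as
$$\frac{\alpha(\chi)Y_ma+\beta(\chi)X_md}{\Delta_m},\qquad\text{respectively}\qquad\frac{\alpha(\chi)X_ma+\beta(\chi)Y_md}{\Delta_m}.\tag{5}$$
For an edge of level $i\geq1$, the numbers $\alpha(\chi),\beta(\chi)$ are given by rational linear forms in $s_i$, taken from a finite list. The length of an edge of level $i$ is within a constant factor of $\lambda^{i-m}$.

### 5.2 Distinct edge vectors

**Proposition 5.2.** *For all large $m$, the edge vectors of $N_m$ are pairwise distinct up to sign.*

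*Proof.* Suppose that, for infinitely many $m$, two edges have the same vector up to sign. By Lemma 5.1 they lie in different pieces of the ring, a piece being a sector or the centre. Their lengths are equal, so their levels differ by a bounded amount. After passing to a subsequence, we may fix the pieces, the signs, the linear forms and the difference of the levels. We may also assume that one of the three cases below holds.

We use repeatedly that the three *radial* lines $\mathbb R\omega^k$ and the three *tangential* lines $\mathbb R(\omega^k-\omega^l)$ are six distinct lines.

*Case 1: the levels are constant.* Neither edge is central. The relation obtained from (5) is linear in $(X_m,Y_m)$ with constant coefficients, so it holds coefficient by coefficient. In different sectors, the coefficients of $X_m$ lie on different lines, and so do those of $Y_m$. Hence all of them vanish, and the edge vectors are zero. This is impossible.

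*Case 2: the depths are constant.* By (A), the two vectors are fixed rational functions of $t$, so they agree identically up to sign. Write a sector vector with $\alpha=\alpha_0+\alpha_1u$ and $\beta=\beta_0+\beta_1u$. Over the denominator $D(t)$, its coefficients of $t^2$ and $t^0$ are
$$(\alpha_1a,\ \beta_0d)\quad\text{if }u=t,\qquad(\beta_0d,\ \alpha_1a)\quad\text{if }u=1/t.$$
A central edge is $(t^2-t+1)/D(t)$ times a nonzero tangential vector, so both of its coefficients are nonzero and tangential. Comparing lines shows that neither edge is central, and that $\alpha_1=\beta_0=0$ for both.

Normalize the outer radius of the tube to $1$. By (1), the successive radii are $\rho_j=A_j-B_ju$, where
$$(A_j)=(1,2,13,\dots)\text{ in }P_m,\qquad(A_j)=(1,5,34,\dots)\text{ in }Q_m,\qquad(B_j)=(0,3,21,\dots).$$
Each sequence satisfies the recurrence $A_{j+1}=7A_j-A_{j-1}$. Up to sign, an edge is $\rho_j(e-e')$ or $\rho_je+\rho_{j+1}e'$, with distinct $e,e'\in\{e_a,e_p,e_q\}$. We apply (4) to each kind.

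- For the first kind, $\beta_0=0$ forces $\{e,e'\}=\{e_a,e_p\}$. Then $\alpha_1=\pm2B_j$, which vanishes only for $j=0$. Such an edge exists only in $Q_m$.
- For the second kind, $3\beta_0$ is $A_j+A_{j+1}$, $A_j-2A_{j+1}$ or $A_{j+1}-2A_j$. It vanishes only in $P_m$, with $j=0$ and $e=e_q$. But then $\alpha_1=\pm3$.

So both edges are the edges $ap$ of sectors of parameter $1/t$. They lie on different radial lines, a contradiction.

*Case 3: the levels and the depths tend to infinity.* Let $i$ be the smaller level. By (5), the relation has the form $K(s_m,s_i)=0$, where $K$ is a fixed bilinear form with coefficients in $\mathbb Q(\omega)$. Dividing by $\lambda^{m+i}$ and taking the limit gives $K(s^+,s^+)=0$. Conjugating $\sqrt5$ over $\mathbb Q(\omega)$ gives $K(s^-,s^-)=0$.

Hence $K(s_m,s_i)$ depends only on $m-i$. One solution $(m,i)$ therefore yields the solutions $(m+n,i+n)$ for all $n\geq0$. These have constant depths, which Case 2 excludes. ∎

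### 5.3 Distinct currents

Let $\mathcal V$ consist of $0$ and of the test vectors of all the $N_m$, with both signs. It contains all edge vectors. Let $\Theta_*$ be the closure of the set of directions orthogonal to some $v-v'$, for distinct $v,v'\in\mathcal V$.

**Lemma 5.3.** *Every direction in $\Theta_*$ is algebraic.*

*Proof.* By (5), the product of $\Delta_m$ with the position of a vertex of $N_m$ is a sum of boundedly many terms $\zeta\lambda^n$. Here $n\in\mathbb Z$, and $\zeta$ lies in a fixed finite set of algebraic numbers. The degrees of the vertices are bounded. So each $v-v'$ is a real multiple of a sum of the same kind.

Take a sequence of nonzero sums of this kind. Along a subsequence, the coefficients are fixed, and each difference of two exponents is constant or tends to $\pm\infty$. Group together the terms whose exponents stay at constant distance. Each group sums to a power of $\lambda$ times a fixed algebraic number. The nonzero group with the largest exponents determines the limit direction, which is therefore algebraic. So is the orthogonal direction. ∎

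**Theorem 5.4.** *Let $z\in\mathbb Q(\omega)\setminus\{0\}$ have its direction outside $\Theta_*$, and let $F\subset\mathbb Q$ be finite. For all large $m$, the rotor $N_m$ is $(z,F)$-admissible, and its absolute currents under the field $z$ are pairwise distinct and outside $F$.*

*Proof.* The map $v\mapsto\langle v,z\rangle$ is injective on $\mathcal V$. So no test vector is orthogonal to $z$, and the absolute currents are distinct by Proposition 5.2. Moreover, only finitely many $v\in\mathcal V$ satisfy $|\langle v,z\rangle|\in F$.

It remains to show that a given $v\ne0$ is an edge vector or a border vector of only finitely many $N_m$. Edges of large depth are shorter than $v$. For large $m$, the other edges and the border vectors are the values at $t_m$ of finitely many rational functions. These are non-constant, by Lemma 3.2(1,2) and, for the central edges, because $\xi$ is non-constant. The $t_m$ are pairwise distinct, so the claim follows. ∎

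## 6 Squaring a rational rectangle

### 6.1 An initial circuit

**Lemma 6.1.** *For every positive rational $r$ and every finite set $E$ of directions, there is a generic tiled circuit of width $r$, with rational conductances, in which no tile has its direction in $E$.*

*Proof.* Take vertices $v_0,\dots,v_4$, the root edge $v_0v_4$, and the three tiles
$$(v_4,v_2,v_3),\qquad(v_0,v_2,v_1),\qquad(v_0,v_1,v_3).$$
The underlying graph is the triangular bipyramid, so this is a circuit.

With conductances $(1,6,2)$, the potentials of $v_0,\dots,v_4$ are proportional to $0,3,5,9,43$. On the same scale, the seven faces have $x=0,30,38,42,48,54,72$. This circuit is generic.

With conductances $(1,1,1)$, we have $y(v_2)=y(v_3)=2y(v_1)$. So each tile has a different direction in the two examples.

Thus genericity and the avoidance of $E$ amount to the non-vanishing of finitely many nonzero rational functions of the three conductances. Choose positive rational conductances satisfying these conditions, and scale them to obtain the width $r$. ∎

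### 6.2 The main theorem

**Theorem 6.2.** *Let $r$ be a positive rational number, and let $F_0$ be a finite set of positive rationals. The $r\times1$ rectangle has a simple perfect squaring without crosses in which no square has its side in $F_0$.*

*Proof.* Let $E_0$ be the set given by Proposition 4.1 when $G$ is a single tile. It does not depend on the conductance of that tile. Start with the circuit of Lemma 6.1 for $E=E_0$. For each conductance $c$ occurring in it, Theorem 3.3 gives a uniform rotor $G_c$ of value $c$.

We perform three rounds of substitutions. In each round, the tiles present at its start are treated one at a time. Before each substitution, $F$ is chosen as in Lemma 2.4 for the current circuit. So the circuit remains generic, its width remains $r$, and the fields of the other tiles do not change.

1. For a tile of conductance $c$, apply Proposition 4.1 with $G$ a single tile of conductance $c$ and $\Theta=E(G_c)$. After this round, every tile of conductance $c$ has its direction outside $E(G_c)$.

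2. For a tile of conductance $c$, apply Proposition 4.1 with $G=G_c$ and $\Theta=\Theta_*$. This is allowed by Lemma 5.3. After this round, every tile has conductance $1$ and has its direction outside $\Theta_*$.

3. Replace each tile by a rotor $N_m$ given by Theorem 5.4. Here we add to $F$ the set $F_0$ and the absolute currents of all rotors already inserted in this round.

The final circuit is generic and has unit conductances and width $r$. Its absolute currents are pairwise distinct and outside $F_0$. Lemma 2.1 completes the proof. ∎

Apply the theorem repeatedly, each time forbidding all the sizes used so far. Together with Dehn's theorem, this gives the following.

**Corollary 6.3.** *A rectangle has a simple perfect squaring if and only if its sides are commensurable. In that case it has infinitely many, no two of which contain squares of the same size.*
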